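\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\large\bf Navier--Stokes Equation in $E^s_{r,q}$: Global Solutions for All Exponents and the Sharp Loss of Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Feichtinger, Gr\"ochenig, Li and Wang solved the Navier--Stokes equation globally for large data in $E^s_{r,1}$, $2\le r\le d$, with Fourier support in the first octant. Their solution stays in one space $E^{s_0}_{r,1}$. We prove global existence and uniqueness for such data in $E^s_{r,q}$ for all $1\le r,q\le\infty$, and we determine how much of the exponential weight is lost. A time-independent index $s_0$ exists for all data if and only if $r\le d$. For $d<r<\infty$ the loss up to time $T$ is $o(T^{r/(r+d)})$, for $r=\infty$ it is $O(T)$, and neither bound can be improved. The lower bounds come from a complex pole which survives perturbation. The same mechanism gives, in every dimension $d\ge2$, a relatively open set of smooth complex-valued data with spectrum in the octant whose classical solutions blow up in finite time.
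\end{abstract}

\section{Introduction}

We consider complex-valued solutions on $\R^d$, $d\ge2$, of the incompressible Navier--Stokes equation (NS)
\begin{align}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\quad \dv u=0,\quad u(0)=u_0 .
\end{align}
Here $u$ is the velocity and $\Pi$ the pressure. All initial data are assumed to be divergence free. With the Leray projection $\PP$, the integral form of \eqref{NS} is
\begin{align}\label{NSI}
u=e^{t\Delta}u_0-\sA\PP\dv(u\otimes u),\qquad (\sA f)(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau .
\end{align}
The equation is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. Small data give global solutions in the critical spaces $L^d$ and $BMO^{-1}$, by Kato \cite{Ka} and Koch and Tataru \cite{KT}. In the critical spaces $\dot B^{-1}_{\infty,q}$ the problem is ill-posed; see Bourgain and Pavlovi\'c \cite{BP} and Wang \cite{Wa}.

Much rougher data can be handled if their spectrum, that is, the support of their Fourier transform, lies in $\R^d_I=[0,\infty)^d$. Take a smooth partition of unity $\sigma_k=\sigma(\cdot-k)$, $k\in\mathbb Z^d$, with $\supp\sigma\subset[-3/4,3/4]^d$, and put $\Box_k=\mathscr F^{-1}\sigma_k\mathscr F$. The space $E^s_{p,q}$ consists of all $f$ with $\widehat f\in\mathscr D'(\R^d)$ and
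$$
\|f\|_{E^s_{p,q}}=\big\|\{2^{s|k|_1}\|\Box_kf\|_p\}_k\big\|_{\ell^q}<\infty,\qquad |k|_1=|k_1|+\dots+|k_d|.
$$
We also write $\|u\|_{\widetilde L^\gamma(0,\infty;E^s_{p,1})}=\sum_k2^{s|k|_1}\|\Box_ku\|_{L^\gamma_tL^p_x}$.

Feichtinger, Gr\"ochenig, Li and Wang \cite[Theorem 1.1]{FGLW} proved the following. If $s<0$, $2\le r\le d$ and $u_0\in E^s_{r,1}$ has spectrum in $\R^d_I$, then for some $s_0\le s$ there is a unique global solution in $C([0,\infty);E^{s_0}_{r,1})\cap\widetilde L^\gamma(0,\infty;E^{s_0}_{p,1})$, and it is eventually analytic. Here $\gamma=p=d+2$ if $r=d$, while $\gamma=2$ and $p$ is large if $r<d$. Their proof makes the datum small by a dilation, which requires $r\le d$. Analogues for the heat and Schr\"odinger equations are in \cite{CWW,CLW}.

The most general later result known to us is due to Nakanishi and Wang \cite{NW}. They prove global well-posedness for a large class of equations, including NS, when the spectrum lies in a half space and $\widehat u_0$ is a finite measure near its boundary, with no mass on the boundary. For data in $E^s_{r,q}$ with spectrum in $\R^d_I$ this condition holds if $r\le2$, but it need not hold if $r>2$. Their solution space allows arbitrary growth in frequency, so well-posedness there does not say which exponential weights are preserved.

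Two questions remain: what happens for $r>d$, and whether the passage from $s$ to $s_0$ reflects a real property of NS. We answer both. Put
$$
\ee=d^{-1/2}(1,\dots,1),\qquad \beta=\sqrt d\,\ln2,\qquad T_y=\mathscr F^{-1}e^{-y\ee\cdot\xi}\mathscr F\quad(y\in\R),
$$
so that formally $T_yf(x)=f(x+iy\ee)$. For $f$ with spectrum in $\R^d_I$ we measure the loss of weight by
\begin{align}\label{defh}
h(f)=\inf\{y:\ T_yf\in L^\infty\}=-\beta\sup\{s:\ f\in E^s_{\infty,\infty}\};
\end{align}
see Lemma \ref{L:E} for the equality. Since $E^s_{p,q}\subset E^s_{\infty,\infty}$, the inequality $h(f)>-\beta s$ excludes $f$ from $E^s_{p,q}$ for all $p,q$.

By a \emph{global mild solution} we mean a solution of \eqref{NSI} with spectrum in $\R^d_I$ which, for each $T<\infty$, belongs to $L^\infty(0,T;E^a_{\infty,\infty})$ for some $a=a(T)$.

\begin{thm}\label{T1}
Let $d\ge2$, $s\in\R$, $1\le r,q\le\infty$, and let $u_0\in E^s_{r,q}$ have spectrum in $\R^d_I$. Then NS has a unique global mild solution $u$, with the following properties.
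\begin{itemize}
\item[\rm(i)] For each $T$ there is $s(T)$ such that $u\in C([0,T];E^{s(T)}_{r,1})$ and, as $T\to\infty$,
$$
|s(T)|=o\big(T^{r/(r+d)}\big)\ \ \text{if }r<\infty,\qquad |s(T)|=O(T)\ \ \text{if }r=\infty .
$$
\item[\rm(ii)] There is $\varepsilon_d>0$, depending only on $d$, for which the following holds. Suppose that
\begin{align}\label{low}
\limsup_{y\to\infty}\,y\|T_yu_0\|_\infty<\varepsilon_d,
\end{align}
which is always the case if $r\le d$. Then for some $s_0\le s$ we have $u\in C([0,\infty);E^{s_0}_{r,1})$ and $u(t)\in E^{s_0+\sqrt t/\beta}_{r,1}$ for all $t$. In particular $u(t)$ is real analytic for large $t$. Moreover $u\in\widetilde L^\gamma(0,\infty;E^{s_0}_{p,1})$ whenever $1\le\gamma<\infty$ and $2/\gamma<d/r-d/p$, with equality allowed if $1<r\le\gamma$.
\end{itemize}
\end{thm}

Part (ii) contains the result of \cite{FGLW} stated above, with a larger uniqueness class. Condition \eqref{low} depends only on $\Box_0u_0$, and it holds when $\Box_0u_0$ is small in the largest critical space $\dot B^{-1}_{\infty,\infty}$.

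Our main result is that the range $r\le d$, the smallness in \eqref{low} and the rates for $r>d$ are all optimal. Note that an $L^r$ function with bounded spectrum belongs to $E^s_{r,q}$ for all $s$ and $q$.

\begin{thm}\label{T2}
Let $d\ge2$. In each of the following cases there are a datum $u_0$ with bounded spectrum in $\R^d_I$ and times $t_j\to\infty$ with the stated properties.
\begin{itemize}
\item[\rm(i)] $|u_0(x)|\lesssim(1+|x|)^{-1}$, $\sup_{y>0}y\|T_yu_0\|_\infty<\infty$, and $h(u(t_j))\ge t_j^{1/2}$.
\item[\rm(ii)] Given $d<r<\infty$ and any positive function $\rho$ with $\rho(t)\to0$ as $t\to\infty$: $u_0\in L^r$ and $h(u(t_j))\ge\rho(t_j)\,t_j^{r/(r+d)}$.
\item[\rm(iii)] $u_0\in L^\infty$ and $h(u(t_j))\ge t_j$.
\end{itemize}
Consequently, a time-independent index $s_0$ exists for all data in $E^s_{r,q}$ with spectrum in $\R^d_I$ if and only if $r\le d$.
\end{thm}

Thus the growth exponent of the loss is $0$ for $r\le d$ and exceeds $1/2$ as soon as $r>d$. The finite loss for $r\le d$ is also real.

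\begin{thm}\label{T3}
Let $d\ge2$ and $s,s_0\in\R$. Among the data in $E^s_{2,1}$ with spectrum in $\R^d_I$ there is an open set, containing a datum with $\widehat u_0\in C_c^\infty$, on which $u(1)\notin E^{s_0}_{\infty,\infty}$. In particular, for $m>d/2$, among the data in $H^m$ with spectrum in $\R^d_I$ there is a nonempty open set on which the $H^m$ solution has lifespan at most $1$.
\end{thm}

Blow-up of complex solutions was discovered by Li and Sinai \cite{LS1}. They used a renormalization group method in $\R^3$ and selected the data from ten-parameter families; see \cite{LS2} for other hydrodynamic models. Theorem \ref{T3} needs no selection of parameters and has a different proof, but it gives no blow-up profile. Continuation beyond blow-up under a spectral condition is discussed in \cite{NW} for an ODE and for the Burgers equation. As in \cite{FGLW,NW}, the spectral condition excludes nonconstant real data.

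The lower bounds are proved as follows. NS has an explicit stationary solution with a pole on a complex hyperplane. Any solution close to it on a suitable polydisc can be continued along a loop around the pole and stays close to it there. By the maximum principle, such a solution cannot be holomorphic inside the loop. We find a Schwartz datum whose solution is this close. We then let a large-scale flow with imaginary velocity carry the singularity in the direction $i\ee$, and finally superpose widely separated scales.

Several tools are classical. Proposition \ref{P:series} and Lemma \ref{L:Gr} are Cauchy--Kovalevskaya arguments of Ovsyannikov's type; cf.\ \cite{Nir,Nis}. Weights $e^{\sqrt t|\xi|_1}$ come from the analyticity theory in \cite{FT,LR}. Lemma \ref{L:pole} uses continuation across noncharacteristic surfaces, as in the linear theory \cite{Ze}. Equation \eqref{PJ} is the Proudman--Johnson equation \cite{PJ,OZ}, and restriction to a symmetry axis was used for the Prandtl equation by E and Engquist \cite{EE}. For the perturbative use of Lagrangian coordinates see Danchin and Mucha \cite{DM}.

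Our notation is as follows. We write $A\lesssim B$ for $A\le CB$, and $|\cdot|$ for the Euclidean norm. The product $z\cdot\xi$ is bilinear. The Fourier transform is normalized by $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)d\xi$. We denote by $L^p_I$ the space of $L^p$ functions with spectrum in $\R^d_I$.

Sections 2 and 3 contain the linear estimates, and Theorem \ref{T1} is proved in Section 4. The singular solution is constructed in Section 5. Theorems \ref{T3} and \ref{T2} are deduced from it in Sections 6 and 7.

\section{Preliminary on complex translations and Wiener algebras}

Distributions supported in $\R^d_I$ can be convolved. This defines $fg$ when $f,g$ have spectrum in $\R^d_I$, in agreement with the pointwise product on $L^\infty_I$. The operator $T_y$ is injective, commutes with Fourier multipliers and satisfies $T_y(fg)=T_yf\,T_yg$. Hence it maps solutions of \eqref{NSI} to solutions.

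For a closed convex cone $K\subset\R^d_I$ let
$$
\cT_K=\{z\in\CC^d:\ \im z\cdot\xi>0\ \text{for all }\xi\in K\setminus\{0\}\}.
$$
If $f$ has spectrum in $K$ and $T_yf\in L^\infty$, then the Fourier--Laplace transform of $\widehat f$ is holomorphic on $iy\ee+\cT_K$ \cite[Section 7.4]{Ho}. We denote it by $f(z)$. It satisfies $f(x+iy'\ee)=T_{y'}f(x)$ for $y'>y$.

\begin{lem}\label{L:E}
Let $1\le p\le\infty$ and $\supp\widehat f\subset\R^d_I$. With constants independent of $k$ and $f$,
\begin{gather}
\|\Box_kT_yf\|_p\sim e^{-y\ee\cdot k}\|\Box_kf\|_p,\label{block}\\
\|T_yf\|_p\lesssim\|f\|_{E^s_{p,\infty}}\ \ (y>-\beta s),\qquad \|f\|_{E^s_{p,1}}\lesssim\|T_yf\|_p\ \ (y<-\beta s).\nonumber
\end{gather}
\end{lem}
{\bf Proof.} Let $\widetilde\sigma\in C_c^\infty$ equal $1$ near $\supp\sigma$. The kernels of $\widetilde\sigma(\xi-k)e^{\pm y\ee\cdot(\xi-k)}$ have $L^1$ norms independent of $k$, which gives \eqref{block}. Only $k\in\R^d_I$ contribute, and for these $2^{s|k|_1}=e^{\beta s\,\ee\cdot k}$. It remains to sum a geometric series. $\hfill\Box$

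\medskip
Thus $u$ is a global mild solution exactly when, on each $[0,T]$, some $T_yu$ is a bounded mild solution with spectrum in $\R^d_I$.

Fix $\phi\in\mathscr S$ with $\phi(\xi)=e^{-\ee\cdot\xi}$ on a neighborhood of $\R^d_I$. For $y>0$ we have $T_y=\phi(yD)$ on $L^p_I$.

\begin{lem}\label{L:T}
For $1\le r\le p\le\infty$, $y>0$ and $f\in L^r_I$ we have $\|T_yf\|_p\lesssim y^{-d(1/r-1/p)}\|f\|_r$. If $r<\infty$, then $\|T_yf\|_\infty=o(y^{-d/r})$ as $y\to\infty$.
\end{lem}
{\bf Proof.} The estimate is Young's inequality, and it holds for $\phi(yD)$ on all of $L^r$. For $1<r<\infty$ the last claim follows from the density of $L^1\cap L^r$ in $L^r$. For $r=1$, continuity gives $\widehat f(0)=0$, so $y^d\|T_yf\|_\infty\le\int|\phi(\xi)\widehat f(\xi/y)|d\xi\to0$. $\hfill\Box$

\medskip
We shall also need complex times. Let
$$
\Sigma=\{t\in\CC:\ |t|\le2,\ |\arg t|\le\pi/4\},
$$
and let $A(\Sigma)$ be the algebra of continuous functions on $\Sigma$ that are holomorphic in its interior $\Sigma^\circ$. We write $f\in\cW^m$ if $\widehat f\in L^1((1+|\xi|)^md\xi)$, and $f\in\cZ^m$ if $\widehat f\in L^1((1+|\xi|)^md\xi;A(\Sigma))$. The norm of the latter space is
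$$
\|f\|_{\cZ^m}=\int(1+|\xi|)^m\sup_{t\in\Sigma}|\widehat f(t,\xi)|\,d\xi .
$$
For $m\ge0$ these are Banach algebras on which $\PP$ is bounded. If $f\in\cZ^0$ has spectrum in $K$, then $|f|\le\|f\|_{\cZ^0}$ on $\Sigma\times\overline{\cT_K}$. Moreover, $T_yf$ belongs to every $\cZ^m$ for $y>0$ and tends to $0$ there as $y\to\infty$.

\section{Estimates for the linear heat equation}

\begin{lem}\label{L:heat}
Let $1\le p\le\infty$, $t>0$ and $y\ge-2\sqrt t$. On $L^p_I$ we have, with $C=C(d)$,
$$
\|T_ye^{t\Delta}f\|_p\le C\|f\|_p,\qquad\|T_ye^{t\Delta}\PP\dv F\|_p\le\frac{C}{|y|+\sqrt t}\|F\|_p .
$$
\end{lem}
{\bf Proof.} The symbol $m$ of $\PP\dv$ is homogeneous of degree one and smooth away from $0$. If $\psi$ ranges over a bounded subset of $\mathscr S$, the $j$th dyadic piece of $m\psi$ has a kernel with $L^1$ norm $O(2^{-|j|})$. Hence $\|\mathscr F^{-1}(m\psi)\|_1\lesssim1$. For $|y|\le2\sqrt t$ take $\psi(\xi)=\exp(-|\xi|^2-yt^{-1/2}\ee\cdot\xi)$ and rescale by $\sqrt t$. For $y>2\sqrt t$ take $\psi=\phi$, rescale by $y$, and use that $e^{t\Delta}$ is a contraction. $\hfill\Box$

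\medskip
For $t\in\Sigma$ the integral defining $\sA$ is taken along the segment $[0,t]$. Since $\operatorname{Re}t\ge|t|/\sqrt2$, we have $\|e^{t\Delta}f\|_{\cZ^m}\le\|f\|_{\cW^m}$ and, for $\mu\ge0$,
\begin{align}\label{maxreg}
\sup_{t\in\Sigma}|e^{-\mu t}\widehat{\sA f}(t,\xi)|\le\frac{C}{1+\mu+|\xi|^2}\sup_{t\in\Sigma}|e^{-\mu t}\widehat f(t,\xi)| .
\end{align}

\section{Global solutions for initial data in $E^s_{r,q}$}

\begin{prop}\label{P:series}
There is $C_1=C_1(d)$ such that the following holds for $y>0$ and data $u_0$ with spectrum in a closed convex cone $K\subset\R^d_I$.
\begin{itemize}
\item[\rm(a)] If $u_0\in L^r\cap L^\infty$ and $y\ge C_1T\|u_0\|_\infty$, then \eqref{NSI} has a solution with $T_yu\in L^\infty(0,T;L^r\cap L^\infty)$.
\item[\rm(b)] If $u_0\in\cW^0$ and $y\ge C_1\|u_0\|_{\cW^0}$, then \eqref{NSI} has a solution on $\Sigma$ with
$\|T_y(u-e^{t\Delta}u_0)\|_{\cZ^0}\le C_1y^{-1}\|u_0\|_{\cW^0}^2$.
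\end{itemize}
In both cases $u$ has spectrum in $K$.
\end{prop}
{\bf Proof.} We may assume $u_0\ne0$. We set $u=\sum_{n\ge1}t^{n-1}u^{(n)}$, where $u^{(1)}=e^{t\Delta}u_0$ and
$$
u^{(n)}(t)=-\sum_{j+k=n}\int_0^1\tau^{n-2}e^{(1-\tau)t\Delta}\PP\dv(u^{(j)}\otimes u^{(k)})(\tau t)\,d\tau .
$$
In case (a) use the norm $\sup_{t\le T}(\|f(t)\|_\infty+\theta\|f(t)\|_r)$ with $\theta=\|u_0\|_\infty/\|u_0\|_r$. In case (b) use the norm of $\cZ^0$ and put $T=2$. Both norms are submultiplicative. Let $a_n(y)$ be the norm of $T_yu^{(n)}$. Then $a_1\le A$, where $A=C\|u_0\|_\infty$ or $A=\|u_0\|_{\cW^0}$ respectively, and
$$
a_n(y)\le\frac{C}{(n-1)(y-y')}\sum_{j+k=n}a_j(y')a_k(y'),\qquad0<y'<y .
$$
In case (a) this follows from Lemma \ref{L:heat}. In case (b) it uses only that, on $K$, the heat symbol is bounded by $1$ and the symbol of $\PP\dv$ by $C\ee\cdot\xi$.

Take $y'=(1-1/n)y$. Since $(n/(n-1))^{n-1}\le e$, induction gives $a_n(y)\le c_nA(eCA/y)^{n-1}$, where $c_1=1$ and $c_n=\sum_{j+k=n}c_jc_k$. These Catalan numbers satisfy $c_n\le4^{n-1}$. So the series for $T_yu$ converges absolutely when $y\ge8eCAT$, and its sum solves the equation. Summing over $n\ge2$ gives the bound in (b). $\hfill\Box$

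\begin{lem}\label{L:Gr}
Let $0\le g\le M$ on $[0,T]\times[0,\infty)$, and suppose that
$$
g(t,y)\le\delta+\frac{B}{y-y'}\int_0^tg(\tau,y')\,d\tau\qquad(0\le y'<y).
$$
Then $g(t,y)\le\delta e^n+M2^{-n}$ for all $n\ge1$ and $y\ge2eBT$.
\end{lem}
{\bf Proof.} Iterating $n$ times with steps $y/n$, we obtain
$$
g(t,y)\le\delta\sum_{j<n}\frac{(nBT/y)^j}{j!}+M\frac{(nBT/y)^n}{n!}.
$$
Now use $n^n/n!\le e^n$. $\hfill\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} {\it Step} 1 (uniqueness). Let $u,\tilde u$ be solutions with the same datum such that $T_{y_0}u$ and $T_{y_0}\tilde u$ are bounded on $[0,T]\times\R^d$. By Lemmas \ref{L:T} and \ref{L:heat}, the function $g(t,y)=\|T_{y_0+y}(u-\tilde u)(t)\|_\infty$ satisfies the hypothesis of Lemma \ref{L:Gr} with $\delta=0$. Hence $g=0$ for large $y$, and $u=\tilde u$.

{\it Step} 2 (existence and part (i)). Fix $y_1>\max(0,-\beta s)$, so that $f=T_{y_1}u_0\in L^r_I$. Suppose that $y>0$ satisfies
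\begin{align}\label{adm}
C_1T\|T_yf\|_\infty\le y .
\end{align}
Proposition \ref{P:series}(a), applied to $T_yf$, gives a solution with $T_{y_1+2y}u\in L^\infty(0,T;L^r\cap L^\infty)$. By the equation, $T_{y_1+2y+1}u$ is Lipschitz in time with values in $L^r$. Lemma \ref{L:E} therefore allows $s(T)=-(y_1+2y+2)/\beta$.

If $r=\infty$, then \eqref{adm} holds with $y=CT$. If $r<\infty$, Lemma \ref{L:T} shows that for every $c>0$ it holds with $y=cT^{r/(r+d)}$ once $T$ is large. By Step 1, the solutions for different $T$ agree.

{\it Step} 3 (part (ii)). For $r\le d$ the limit in \eqref{low} is zero by Lemma \ref{L:T}. Assume \eqref{low} and $u_0\neq0$, and put $m_p(y)=\sup_{y'\ge y}\|T_{y'}u_0\|_p$ for $r\le p\le\infty$. Choose $y_0>y_1$ such that $ym_\infty(y)\le\varepsilon_d$ for $y\ge y_0$. For functions with spectrum in $\R^d_I$ define
$$
\|v\|_{X_p}=\sup_{t\ge0,\ y\ge y_0}\frac{\|T_{y-\sqrt t}\,v(t)\|_p}{m_p(y+\sqrt t)} .
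$$
Writing $T_{y-\sqrt t}=T_{-2\sqrt t}T_{y+\sqrt t}$, we get $\|e^{t\Delta}u_0\|_{X_p}\le C$ from Lemma \ref{L:heat}.

For $0<\tau<t$ put $y'=y+2\sqrt{t-\tau}+\sqrt\tau-\sqrt t$. Then
$$
y'\ge y,\qquad y'+\sqrt\tau\ge y+\sqrt t,\qquad T_{y-\sqrt t}=T_{-2\sqrt{t-\tau}}\,T_{y'-\sqrt\tau}.
$$
Since $m_p$ is nonincreasing, Lemma \ref{L:heat} gives
$$
\|T_{y-\sqrt t}\sA\PP\dv(v\otimes w)(t)\|_p\le C\sqrt t\,m_\infty(y+\sqrt t)\,m_p(y+\sqrt t)\|v\|_{X_\infty}\|w\|_{X_p}.
$$
Thus $\|\sA\PP\dv(v\otimes w)\|_{X_p}\le C\varepsilon_d\|v\|_{X_\infty}\|w\|_{X_p}$, and the same bound holds for $w\otimes v$. The constants depend only on $d$. For small $\varepsilon_d$ the Picard iteration therefore converges in every $X_p$, $r\le p\le\infty$, and its limit is $u$ by Step 1. With Lemma \ref{L:T} we obtain
\begin{align}\label{decay}
\|T_{y_0}u(t)\|_p\lesssim\|T_{y_0-\sqrt t}\,u(t)\|_p\lesssim\|T_{y_0+\sqrt t}\,u_0\|_p .
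\end{align}
Take $s_0=-(y_0+2)/\beta$. The case $p=r$ gives $u(t)\in E^{s_0+\sqrt t/\beta}_{r,1}$, and continuity in $E^{s_0}_{r,1}$ follows as in Step 2. The case $p=\infty$ shows that $u(t)$ is holomorphic near $\R^d$ for $t>y_0^2$.

By \eqref{block}, the last assertion follows if the right side of \eqref{decay} belongs to $L^\gamma(0,\infty)$. It is $O((1+\sqrt t)^{-d(1/r-1/p)})$, which suffices if $2/\gamma<d/r-d/p$. In the case of equality, consider the sublinear map $g\mapsto\|\phi(\sqrt tD)g\|_p$. By Young's inequality it is of weak type $(\tilde r,\tilde\gamma)$ for $\tilde r$ near $r$ and $2/\tilde\gamma=d/\tilde r-d/p$. The Marcinkiewicz theorem \cite[Section 5.3]{BL} gives strong type $(r,\gamma)$ when $1<r\le\gamma$. We apply this to $g=T_{y_0}u_0$. $\hfill\Box$

\section{Persistence of a complex pole}

From now on we use orthonormal coordinates in which $\ee=(1,0,\dots,0)$, and we write $z=(z_1,z')$. The symbol $\R^d_I$ still denotes the original octant. It contains the cone $K_\kappa=\{|\xi'|\le\kappa\xi_1\}$ for $\kappa\le d^{-1/2}$.

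A \emph{holomorphic solution} on a product of convex open sets in $\CC\times\CC^d$ is a holomorphic, divergence free field $u$ for which $u_t-\Delta u+u\cdot\nabla u$ is curl free. It then has a holomorphic pressure.

\subsection{A stationary solution and its perturbations}

The field $(f,-z'\partial_1f/(d-1))$, with $f=f(t,z_1)$, solves NS if
\begin{align}\label{PJ}
\partial_1(f_t-\partial_1^2f)+f\partial_1^2f-\frac{(\partial_1f)^2}{d-1}=0 .
\end{align}
Substitution shows that $f^*=c_*/z_1$ solves \eqref{PJ} for $c_*=-6(d-1)/(2d-3)$. We obtain the stationary solution
$$
u^*(z)=c_*\Big(\frac1{z_1},\frac{z'}{(d-1)z_1^2}\Big),\qquad\Pi^*=\partial_1f^*-\tfrac12(f^*)^2 .
$$
Define
\begin{gather*}
D=\{t\in\CC:\ |t-1|<1/2\}\Subset\Sigma^\circ,\\
P(Y,\Lambda)=\{z\in\CC^d:\ |z_1-iY|<1,\ |z_j|<\Lambda\ \text{for }j\ge2\}.
\end{gather*}

\begin{lem}\label{L:pole}
For each $Y>2$ there are $\Lambda,\eta>0$ with the following property. If $u$ is a holomorphic solution on $D\times P(Y,\Lambda)$ and $|u-u^*|\le2\eta$ there, then $z_1\mapsto u_1(1,z_1,0)$ has no holomorphic extension to the disc $|z_1|<Y+1$.
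\end{lem}
{\bf Proof.} We view NS as an evolution equation in $z_1$. Put $G_{ij}=\partial_ju_i$. With all sums taken over $j\ge2$, we have
\begin{gather*}
\partial_1u_i=G_{i1},\qquad\partial_1G_{ij}=\partial_jG_{i1}\ \ (j\ge2),\qquad\partial_1G_{11}=-\sum\partial_jG_{j1},\\
\partial_1G_{i1}=\partial_tu_i+\partial_i\Pi-\sum\partial_jG_{ij}+(Gu)_i\quad(i\ge2),\\
\partial_1\Pi=-\partial_tu_1+\sum\partial_j(G_{1j}-G_{j1})-(Gu)_1 .
\end{gather*}
Hence $V=(\Lambda u,G,\Pi)$ satisfies
$$
\partial_1V=\Lambda^{-1}A_1\partial_tV+\sum_{j\ge2}A_j\partial_jV+Q_\Lambda(V),
$$
where the constant matrices $A_j$ depend only on $d$, and $Q_\Lambda$ is a quadratic polynomial. Let $V^*$ be the corresponding vector for $u^*$. Substitute
$$
z_1=iYe^{i\theta},\qquad t=1+\zeta_1/8,\qquad z_j=\Lambda\zeta_j/4\quad(j\ge2).
$$
For $\theta$ near $0$, the difference $W=V-V^*$ solves
\begin{align}\label{side}
\partial_\theta W=\sum_{j=1}^dB_j(\theta)\partial_{\zeta_j}W+S(\theta,\zeta,W).
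\end{align}
The coefficients are entire in $\theta$. The function $S$ is polynomial in $(\zeta,W)$, has degree at most two in $W$, and vanishes at $W=0$. For $|\theta|\le7$ we have $|B_j|\le C(d)Y/\Lambda$. Fix $\Lambda$ so that $|B_j|\le1/14$ there. In the rest of the proof, constants depend on $d,Y,\Lambda$, and $\eta\le1$.

For a power series $W=\sum W_\alpha\zeta^\alpha$ put $[W]_\varrho=\sum|W_\alpha|\varrho^{|\alpha|}$. This norm is submultiplicative, and
\begin{align}\label{radial}
\sum_j[\partial_{\zeta_j}W]_\varrho=\partial_\varrho[W]_\varrho .
\end{align}
Normalize the pressure by $\Pi(t,iY\ee)=\Pi^*(iY\ee)$. Cauchy's estimates and the equation for $\nabla\Pi$ give $|W(0,\zeta)|\le C\eta$ for $\max_j|\zeta_j|\le2$. Therefore $[W(0)]_1\le C\eta$.

Discard all monomials in $\zeta$ of degree greater than $N$, both in $W(0)$ and on the right side of \eqref{side}. This gives a holomorphic ODE for a polynomial $W^N(\theta)$. Along a ray $\theta=\tau e^{i\vartheta}$, $0\le\tau\le7$, put $n(\tau)=[W^N(\theta)]_{1-\tau/14}$. By \eqref{radial}, the decrease of the radius absorbs the terms containing $B_j$. So the upper right derivative of $n$ is at most $C(n+n^2)$, with $C$ independent of $N$ and $\vartheta$. If $\eta$ is small, $W^N$ thus continues along every ray, is holomorphic for $|\theta|<7$, and satisfies $[W^N(\theta)]_{1/2}\le C\eta$.

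By Montel's theorem, a subsequence converges on $\{|\theta|<7,\ \max_j|\zeta_j|<1/2\}$ to a holomorphic solution $\widetilde W$ of \eqref{side}, with $\widetilde W(0)=W(0)$ and $|\widetilde W|\le C\eta$. The Cauchy data determine the Taylor series, so $\widetilde W=W$ near the origin.

Suppose that $u_1(1,\cdot,0)$ had an extension $g$ to $|z_1|<Y+1$. By the identity theorem, $\Lambda(g-f^*)(iYe^{i\theta})$ would equal the first component of $\widetilde W(\theta,0)$ for $0\le\theta\le2\pi$. Hence $|z_1g(z_1)-c_*|\le C\eta$ on $|z_1|=Y$. The maximum principle at $z_1=0$ gives $|c_*|\le C\eta$, which is false for small $\eta$. $\hfill\Box$

\subsection{Approximation by solutions with Schwartz data}

The field $u^*$ grows linearly in $z'$. We approximate it by solutions that vary slowly in $z'$. The height $Y$ must be fixed before $\Lambda$ and $\eta$, so the estimates have to be uniform in the slow scale.

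\begin{prop}\label{P:seed}
There are a cone $K=K_\kappa\subset\R^d_I$ with $0<\kappa<1$, a polydisc $P=P(2,\Lambda)\Subset\cT_K$, numbers $b,\eta>0$, and a datum $v_0$ with $\widehat v_0\in C_c^\infty(K\setminus\{0\})$, such that:
\begin{itemize}
\item[\rm(a)] the solution $v$ with datum $v_0$ belongs to $\cZ^2$ and has spectrum in $K$;
\item[\rm(b)] if $\tilde v$ is a holomorphic solution on $D\times P$ and $|\tilde v-v|\le\eta$ there, then $\tilde v_1(1,\cdot,0)$ has no holomorphic extension to $\{\im z_1>-b\}$.
\end{itemize}
\end{prop}
{\bf Proof.} {\it Step} 1 (uniform bounds). Take a radial function $\varphi$ on $\R^{d-1}$ with $\varphi(0)=1$ and $\widehat\varphi\in C_c^\infty(\{|\xi'|<1\})$, and put $\psi(x')=x'\varphi(x')/(d-1)$. Take $\chi_\kappa\in C_c^\infty(0,\infty)$ with $0\le\chi_\kappa\le1$ and $\chi_\kappa\to1$ pointwise as $\kappa\to0$. Define
$$
w_0^\kappa(x)=-c_*\int_0^\infty\chi_\kappa(\lambda)e^{i\lambda x_1}\big(i(\dv\psi)(\lambda x'),\ \psi(\lambda x')\big)\,d\lambda .
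$$
This field is divergence free, its Fourier transform lies in $C_c^\infty(K_1\setminus\{0\})$, and $\|T_1w_0^\kappa\|_{\cW^0}\le C$ uniformly in $\kappa$.

The substitution
\begin{align}\label{aniso}
v^\kappa(t,x)=(w_1,\kappa^{-1}w')(t,x_1,\kappa x')
\end{align}
turns NS for $v^\kappa$ into
\begin{align}\label{NSk}
w_t-\Delta_\kappa w+\dv(w\otimes w)+(\partial_1\Pi,\kappa^2\nabla'\Pi)=0,\qquad\dv w=0,
\end{align}
where $\Delta_\kappa=\partial_1^2+\kappa^2\Delta'$ and $\Pi=-\Delta_\kappa^{-1}\dv\dv(w\otimes w)$. On $K_1$ we have $|\xi|^2\le2\xi_1^2\le2(\xi_1^2+\kappa^2|\xi'|^2)$. So the symbol of $w\otimes w\mapsto\Pi$ is bounded, and the full symbol acting on $w\otimes w$ in \eqref{NSk} is $O(\xi_1)$, uniformly for $0<\kappa\le d^{-1/2}$.

The proof of Proposition \ref{P:series}(b) therefore applies to \eqref{NSk} with datum $T_1w_0^\kappa$. It gives a solution $w=w^\kappa$ with datum $w_0^\kappa$ and spectrum in $K_1$, such that
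\begin{align}\label{unif}
\|T_{y_1}w^\kappa\|_{\cZ^2}\le M,\qquad y_1,M>0\ \text{independent of }\kappa .
\end{align}
Then $v^\kappa$ is a mild solution of NS with spectrum in $K_\kappa$, and $T_{y_1}v^\kappa\in\cZ^2$.

{\it Step} 2 (the equation on the axis). Each term of the series for $w$ is equivariant under the orthogonal group of $\R^{d-1}$. Put $f=f^\kappa=w_1|_{z'=0}$. On $z'=0$, symmetry and incompressibility give
\begin{align}\label{axis}
w'=0,\qquad\nabla'w_1=0,\qquad\nabla'w'=-\frac{\partial_1f}{d-1}\,I .
\end{align}
Take minus the divergence in $z'$ of the last $d-1$ components of \eqref{NSk}, and put $z'=0$. By \eqref{axis}, the left side of \eqref{PJ} equals $\kappa^2(\partial_1\Delta'w_1+\Delta'\Pi)|_{z'=0}$.

Restriction to $z'=0$ is a contraction from $\cW^0(\R^d)$ to $\cW^0(\R)$. All Fourier transforms in $z_1$ are thus functions on $(0,\infty)$, and we may divide by $i\xi_1$. We get
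\begin{gather*}
f_t-\partial_1^2f+N(f,f)=\kappa^2\mathcal R,\\
N(f,g)=\partial_1^{-1}\Big(f\partial_1^2g-\frac{\partial_1f\,\partial_1g}{d-1}\Big),\qquad\mathcal R=(\Delta'w_1+\partial_1^{-1}\Delta'\Pi)\big|_{z'=0}.
\end{gather*}
By \eqref{unif} and $|\xi'|\le\xi_1$, we have $\|T_{y_1}\mathcal R(t)\|_{\cW^0}\le C$. At input frequencies $\lambda,\mu>0$ the symbol of $N$ has modulus at most $\lambda+\mu$. Hence
$$
\|T_yN(f,g)\|_{\cW^0}\le y^{-1}\|f\|_{\cW^0}\|g\|_{\cW^0}.
$$

The function $f^*$ has Fourier transform $-ic_*\mathbf 1_{(0,\infty)}$ and solves the same equation with $\mathcal R=0$. The transform of $f^\kappa(0)$ is $-ic_*\chi_\kappa$. By Duhamel's formula,
$$
g(t,y)=\|T_{y_1+y}(f^\kappa(t)-f^*)\|_{\cW^0}
$$
satisfies the hypothesis of Lemma \ref{L:Gr} on $[0,2]$. Here $\delta\to0$ as $\kappa\to0$, and the other constants are independent of $\kappa$. Let $\kappa\to0$ and then $n\to\infty$. We find $y_2\ge y_1$ such that $f^\kappa\to f^*$ for $0\le t\le2$ and $\im z_1\ge y_2$. By \eqref{unif} and Vitali's theorem, the convergence is locally uniform on $\Sigma^\circ\times\{\im z_1>y_2\}$.

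{\it Step} 3 (choice of parameters). Put $Y=y_2+3$, and take $\Lambda,\eta$ from Lemma \ref{L:pole}. By \eqref{unif}, $w^\kappa$ is holomorphic and bounded by $M$ for $t\in\Sigma^\circ$, $\im z_1>y_2+1$, $|z'|<1$. Taylor's formula in $z'$, together with \eqref{aniso} and \eqref{axis}, gives on $D\times P(Y,\Lambda)$
$$
v^\kappa=\Big(f^\kappa,-\frac{z'\partial_1f^\kappa}{d-1}\Big)+O_\Lambda(\kappa).
$$
Fix $\kappa$ so small that $|v^\kappa-u^*|\le\eta$ there and $\kappa\Lambda\sqrt d\le1/2$. Since $\cT_{K_\kappa}=\{\im z_1>\kappa|\im z'|\}$, we have $P(2,\Lambda)\Subset\cT_{K_\kappa}$. Put $v=T_{Y-2}v^\kappa$ and $b=2Y$. Then (a) holds, and (b) is Lemma \ref{L:pole} translated by $-i(Y-2)\ee$. $\hfill\Box$

\medskip
The objects $K,P,b,\eta,v_0,v$ are now fixed, and constants may depend on them.

\section{Blow-up of smooth solutions}

{\bf Proof of Theorem \ref{T3}.} We first show that for some $\delta_1>0$, and all data with spectrum in $\R^d_I$,
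\begin{align}\label{open}
\|u_0-v_0\|_{\cW^0}<\delta_1\quad\Longrightarrow\quad h(u(1))\ge-b .
\end{align}
The weight $\omega(\xi)=\sup_{z\in P}|e^{iz\cdot\xi}|$ is submultiplicative. It satisfies $|\log\omega|\le C|\xi|$ and $\omega\ge e^{-2\xi_1}$, and $\omega\le1$ on $K$. Put $\omega_t=\omega^{\min(1,2|t|)}$. For $t\in\Sigma$ and $\tau\in[0,t]$,
$$
\omega_t(\xi)\,|e^{-(t-\tau)|\xi|^2}|\le C\omega_\tau(\xi)\,e^{-|t-\tau||\xi|^2/2}.
$$
For $\mu\ge1$ and $A(\Sigma)$-valued $\widehat w$, let $\|w\|_*=\int\sup_{t\in\Sigma}\omega_te^{-\mu|t|}|\widehat w(t,\xi)|\,d\xi$. Then
\begin{gather*}
\|e^{t\Delta}w_0\|_*\le C\|w_0\|_{\cW^0},\qquad\|\sA\PP\dv F\|_*\le C\mu^{-1/2}\|F\|_*,\\
\|v\otimes w\|_*\le\|v\|_{\cZ^0}\|w\|_*,\qquad\|w\otimes\tilde w\|_*\le e^{2\mu}\|w\|_*\|\tilde w\|_* .
\end{gather*}
Choose $\mu$ large and then $\delta_1$ small. The contraction principle solves
$$
w=e^{t\Delta}(u_0-v_0)-\sA\PP\dv(v\otimes w+w\otimes v+w\otimes w)
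$$
with spectrum in $\R^d_I$ and $\|w\|_*\le e^{-2\mu}\eta$. Since $T_2w\in\cZ^0$, uniqueness gives $u=v+w$. For $t\in D$ we have $\omega_t=\omega$. So $u$ is a holomorphic solution on $D\times P$, and $|u-v|\le\eta$ there. If $h(u(1))<-b$, then $u_1(1,\cdot,0)$ would be holomorphic for $\im z_1>-b$, contrary to Proposition \ref{P:seed}(b). This proves \eqref{open}.

Take $y>\max(-\beta s,\,b-\beta s_0)$. Since $\|\sigma_k\widehat f\|_1\lesssim\|\Box_kf\|_2$, the map $T_y:E^s_{2,1}\to\cW^0$ is continuous on data with spectrum in $\R^d_I$. The set $\{u_0:\|T_yu_0-v_0\|_{\cW^0}<\delta_1\}$ is therefore open, and it contains $T_{-y}v_0$. On this set $h(u(1))\ge y-b>-\beta s_0$, as required.

Finally take $s,s_0<0$, so that $H^m$ embeds continuously in $E^s_{2,1}$ and in $E^{s_0}_{\infty,\infty}$. The local $H^m$ solution is obtained by Picard iteration, which preserves the spectral condition. If it existed on $[0,1]$, it would coincide with $u$, and $u(1)$ would belong to $E^{s_0}_{\infty,\infty}$. $\hfill\Box$

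\begin{rem}\rm
The same argument gives a \emph{real} solution with band-limited Schwartz datum which is not entire at $t=1$; for model equations compare \cite{CLNZ}. For $y\ge2$, replace $\omega_t$ by the time-independent weight
$$
\omega^y(\xi)=\sup\{|e^{iz\cdot\xi}|:\ z\in P+i[0,y]\ee\},
$$
and take $u_0=v_0+\overline{T_{2y}v_0}$. Then $\int\omega^y|\widehat u_0-\widehat v_0|\,d\xi\to0$ as $y\to\infty$. The contraction argument needs no spectral condition on $w$, and its constants do not depend on $y$. Since $\omega^y\ge e^{-y\xi_1}$, for large $y$ the field $T_y(v+w)\in\cZ^0$ is the solution with the small real datum $2\operatorname{Re}T_yv_0$. By Proposition \ref{P:seed}(b), it is not entire at $t=1$.
\end{rem}

\section{Optimality of the loss of weight}

\subsection{Transport of the singularity}

Fix a divergence free field $V_0$ with $\widehat V_0\in C_c^\infty(K\setminus\{0\})$ and $V_0(0)=i\ee$. It exists because the hyperplanes $\xi^\perp$, with $\xi$ in the interior of $K$, span $\CC^d$. The field $\delta RV_0(\cdot/R)$ has gradient $O(\delta)$, and its velocity at the origin is $i\delta R\ee$. The point of the next proposition is that $\delta R$ may be arbitrarily large.

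\begin{prop}\label{P:transport}
There are $\delta_0>0$ and $R_0\ge1$ such that the following holds. Let $0\le\delta\le\delta_0$ and $R\ge R_0$. Let $g$ be divergence free, with spectrum in $K$ and $\|g-v_0\|_{\cW^2}\le\delta_0$. Then the solution with datum $\delta RV_0(\cdot/R)+g$ satisfies
$$
h(u(1))\ge\delta R/2-b .
$$
\end{prop}
{\bf Proof.} All function spaces in this proof are restricted to spectrum in $K$, where $|\xi|\le2\xi_1$. Constants are independent of $\delta,\delta_0,R,g$.

{\it Step} 1 (the large-scale flow). Let $U$ be the solution with datum $U_0=\delta RV_0(\cdot/R)$. We have $\|T_{-3R}U_0\|_{\cW^0}=C\delta R$. For small $\delta_0$, Proposition \ref{P:series}(b), applied to $T_{-3R}U_0$ with $y=R$, gives
\begin{align}\label{U}
\|T_{-2R}U\|_{\cZ^0}\le C\delta R,\qquad\|U-e^{t\Delta}U_0\|_{\cZ^0}\le C\delta^2R .
\end{align}
In particular $\|T_{-3R/2}\nabla U\|_{\cZ^0}\le C\delta$.

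For a vector field $\Phi\in\cZ^0$, write
$$
f\circ({\rm id}+\Phi)(t,a)=\int\widehat f(t,\xi)e^{ia\cdot\xi}e^{i\Phi(t,a)\cdot\xi}\,d\xi .
$$
Expanding the last exponential in the algebra $\cZ^0$, we find
\begin{align}\label{comp}
\|f\circ({\rm id}+\Phi)\|_{\cZ^0}\le\|T_{-R/2}f\|_{\cZ^0}\qquad\text{if }\|\Phi\|_{\cZ^0}\le R/4 .
\end{align}
Also $T_y(f\circ({\rm id}+\Phi))=(T_yf)\circ({\rm id}+T_y\Phi)$. By \eqref{U} and \eqref{comp}, the map $\Phi\mapsto\int_0^tU\circ({\rm id}+\Phi)\,d\tau$ preserves the ball $\|T_{-R}\Phi\|_{\cZ^0}\le R/4$ and has Lipschitz constant $C\delta$ there. Its fixed point gives the complex flow $X={\rm id}+\Phi$ of $U$, and
$$
\|T_{-R}\Phi\|_{\cZ^0}+\|T_{-R}\Phi_t\|_{\cZ^0}\le C\delta R .
$$
Let $F=(\partial_jX_i)_{ij}$. Since $\dv U=0$, we have $\det F=1$. Since $|\xi|(1+|\xi|)^2e^{-R\xi_1}\le C/R$ on $K$,
\begin{align}\label{F}
\|F-I\|_{\cZ^2}+\|F_t\|_{\cZ^2}\le C\delta .
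\end{align}

The trajectory $\ell(t)=\Phi(t,0)$ satisfies $|\ell|\le C\delta R$. By \eqref{U},
$$
\dot\ell(t)=U(t,\ell(t))=U(t,0)+O(\delta^2R)=i\delta R\ee+O(\delta/R+\delta^2R).
$$
Hence, for small $\delta_0$ and large $R_0$,
\begin{align}\label{ell}
|\ell(1)-i\delta R\ee|\le\delta R/4 .
\end{align}

{\it Step} 2 (the remainder in Lagrangian coordinates). By Proposition \ref{P:series}(b), $T_yu\in\cZ^0$ for large $y$. Put $Z=F^{-1}\big((u-U)\circ X\big)$, and let $Q$ be the difference of the two pressures composed with $X$. By \eqref{comp}, the functions $T_yZ$, $T_yZ_t$, $T_yQ$ belong to every $\cZ^m$ for large $y$. The following computation takes place at such heights.

The Piola identity gives $\dv Z=0$. Put $D_i=\sum_j(F^{-1})_{ji}\partial_j$ and $\Gamma=F^{-1}F^{-T}$. For any function $f$ we have $(\partial_if)\circ X=D_i(f\circ X)$ and $((u-U)\cdot\nabla f)\circ X=Z\cdot\nabla(f\circ X)$. The equation for $u-U$ therefore becomes
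\begin{gather*}
Z_t-\Delta Z+\Gamma\nabla Q=\mathcal N_F(Z),\qquad Z(0)=g,\\
\mathcal N_F(Z)=F^{-1}\Big(\sum_iD_i^2(FZ)-2F_tZ-Z\cdot\nabla(FZ)\Big)-\Delta Z .
\end{gather*}
Applying $\mathbb Q=I-\PP$, we get $\nabla Q=(I+\mathbb Q(\Gamma-I))^{-1}\mathbb Q\,\mathcal N_F(Z)$. The inverse exists on $\cZ^0$ as a Neumann series, by \eqref{F}. Define
$$
\Psi(Z;g,F,F_t)=e^{t\Delta}g+\sA\big[I-\Gamma(I+\mathbb Q(\Gamma-I))^{-1}\mathbb Q\big]\mathcal N_F(Z).
$$
We have shown that, for large $y$,
\begin{align}\label{fix}
T_yZ=\Psi(T_yZ;T_yg,T_yF,T_yF_t).
\end{align}

Regard $Z\in\cZ^2$, $g\in\cW^2$, $F-I\in\cZ^2$ and $F_t\in\cZ^2$ as independent variables, with $F-I$ small. Then $\mathcal N_F(Z)\in\cZ^0$, and \eqref{maxreg} shows that $\Psi$ is an analytic map into $\cZ^2$. This map does not involve $\delta$ or $R$. We have
$$
\Psi(Z;g,I,0)=e^{t\Delta}g-\sA\PP(Z\cdot\nabla Z),\qquad v=\Psi(v;v_0,I,0).
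$$
The derivative of $\Psi$ in $Z$ at $(v;v_0,I,0)$ is $Z\mapsto-\sA\PP(v\cdot\nabla Z+Z\cdot\nabla v)$. By \eqref{maxreg}, its operator norm for the equivalent norm $\|e^{-\mu t}Z\|_{\cZ^2}$ is at most $C\mu^{-1/2}\|v\|_{\cZ^2}$. This is less than $1$ for large $\mu$. By \eqref{F} and the implicit function theorem, for small $\delta_0$ there is $\widetilde Z\in\cZ^2$ with
$$
\widetilde Z=\Psi(\widetilde Z;g,F,F_t),\qquad\|\widetilde Z-v\|_{\cZ^2}\le C\delta_0 .
$$
The field $T_y\widetilde Z$ also solves \eqref{fix}. As $y\to\infty$, both solutions of \eqref{fix} tend to $0$ in $\cZ^2$, and the parameters tend to $(0,I,0)$. The derivative of $\Psi$ in $Z$ vanishes at $(0;0,I,0)$, so fixed points are unique near this point. Hence $Z=\widetilde Z$, and
\begin{align}\label{Z}
\|Z-v\|_{\cZ^2}\le C\delta_0 .
\end{align}

{\it Step} 3 (the moving frame). Let $\Omega=P+i[0,\infty)\ee$. Since $P\Subset\cT_K$, there is $c>0$ such that the closed ball of radius $c|z|$ about any $z\in\Omega$ lies in $\cT_K$. The set $\overline{\cT_K}$ is convex and contains $0$. So \eqref{F} gives, for $a\in\cT_K$,
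$$
|\nabla\Phi(t,a)|\le C\delta,\qquad|\Phi(t,a)-\ell(t)|+|\Phi_t(t,a)-\dot\ell(t)|\le C\delta|a| .
$$
By contraction in this ball, the equation $X(t,a)=z+\ell(t)$ has a solution $a=a(t,z)$ which is holomorphic on $D\times\Omega$ and satisfies $|a-z|\le C\delta|z|$. Define
$$
\tilde v(t,z)=(\Phi_t+FZ)(t,a(t,z))-\dot\ell(t).
$$
By \eqref{F}, \eqref{Z} and the boundedness of $\nabla v$ on $\Sigma\times\cT_K$, we have $|\tilde v-v|\le C\delta_0$ on $D\times P$. We take $\delta_0$ so small that this is at most $\eta$.

For large $\im z_1$, the point $a(t,z)$ lies at the heights used in Step 2. There the definition of $Z$ and the identity $\Phi_t=U\circ X$ give
\begin{align}\label{gal}
\tilde v(t,z)=u(t,z+\ell(t))-\dot\ell(t).
\end{align}
The right side solves NS with pressure $\Pi(t,z+\ell(t))+\ddot\ell(t)\cdot z$. By the identity theorem, $\tilde v$ is a holomorphic solution on all of $D\times\Omega$.

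Suppose that $h(u(1))<\delta R/2-b$. Then $u(1)$ is holomorphic on $i(\delta R/2-b)\ee+\cT_K$. By \eqref{ell}, this tube contains $z_1\ee+\ell(1)$ whenever $\im z_1>-b$. Formula \eqref{gal} then extends $\tilde v_1(1,\cdot,0)$ to this half plane, contrary to Proposition \ref{P:seed}(b). $\hfill\Box$

\subsection{Superposition of scales}

{\bf Proof of Theorem \ref{T2}.} Put $S_\lambda f=\lambda f(\lambda\,\cdot)$. Then $h(S_\lambda f)=h(f)/\lambda$ and $h(T_yf)=h(f)-y$. For (i) and (ii) we take
$$
u_0=\sum_{j\ge1}S_{\lambda_j}f_j,\qquad f_j=T_{-b-1}\big(\delta R_jV_0(\cdot/R_j)+v_0\big),\qquad t_j=\lambda_j^{-2},
$$
where
$$
\text{(i)}\quad\delta=0,\ R_j=R_0;\qquad\qquad\text{(ii)}\quad\delta=\delta_0,\ R_j=2^{-j}\lambda_j^{-(r-d)/(r+d)} .
$$
If $R_j\ge1$, the spectrum of $f_j$ is a compact subset of $K\setminus\{0\}$ contained in a fixed ball, and
$$
\|f_j\|_{\cW^0}\le C(1+\delta R_j),\qquad\|f_j\|_r\le CR_j^{1+d/r}.
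$$
In both cases $\|S_{\lambda_j}f_j\|_{\cW^0}=\lambda_j\|f_j\|_{\cW^0}$ tends to $0$ as $\lambda_j\to0$.

Put $\lambda_0=1$. We choose $\lambda_j\le\lambda_{j-1}/2$ successively, so small that $\lambda_j\|f_j\|_{\cW^0}\le2^{-j}$. In case (ii) we also require $R_j\ge R_0$ and $\rho(t_j)\le2^{-j-1}\delta_0$. Finally we require
\begin{align}\label{sep}
\|T_{b+1}S_{\lambda_k/\lambda_j}f_k\|_{\cW^2}\le2^{-k}\delta_0\qquad(j,k\ge1,\ k\ne j).
\end{align}
To see that this is possible, consider the choice of $\lambda_n$. The conditions with $k=n>j$ hold for small $\lambda_n$, because $\lambda_n\|f_n\|_{\cW^0}\to0$ and the spectra stay bounded. For $j=n>k$, the function $f_k$ is already fixed and has spectrum in $\{\xi_1\ge c_k\}$ for some $c_k>0$. With $\nu=\lambda_k/\lambda_n$, the norm in \eqref{sep} is then at most $C_k\nu^3e^{-c_k\nu}$, which tends to $0$.

By \eqref{sep},
$$
T_{b+1}S_{1/\lambda_j}u_0=\delta R_jV_0(\cdot/R_j)+g_j,\qquad\|g_j-v_0\|_{\cW^2}\le\delta_0 .
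$$
By scaling and uniqueness, the solution with this datum equals $T_{b+1}S_{1/\lambda_j}u(t_j)$ at time $1$. Proposition \ref{P:transport} yields
\begin{align}\label{final}
h(u(t_j))\ge\lambda_j^{-1}\big(1+\delta R_j/2\big).
\end{align}

In case (i), \eqref{final} says that $h(u(t_j))\ge t_j^{1/2}$. All $f_j$ equal the Schwartz function $T_{-b-1}v_0$, and the $\lambda_j$ are lacunary. Therefore
$$
|u_0(x)|\lesssim\sum_j\frac{\lambda_j}{(1+\lambda_j|x|)^2}\lesssim\frac1{1+|x|},\qquad y\|T_yu_0\|_\infty\lesssim\sum_jy\lambda_je^{-cy\lambda_j}\lesssim1 .
$$

In case (ii),
$$
\|S_{\lambda_j}f_j\|_r\le C\lambda_j^{1-d/r}R_j^{1+d/r}=C2^{-j(1+d/r)},
$$
so $u_0\in L^r$. Moreover, \eqref{final} gives
$$
h(u(t_j))\ge2^{-j-1}\delta_0\,\lambda_j^{-2r/(r+d)}\ge\rho(t_j)\,t_j^{r/(r+d)} .
$$

For (iii), let $u$ be the solution from case (i). Its complex Galilean transform $i\ee+T_{-t}u(t)$ is the global mild solution with the bounded datum $i\ee+u_0$. It satisfies $h(i\ee+T_{-t_j}u(t_j))=h(u(t_j))+t_j\ge t_j$.

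Finally, the datum in (i) belongs to $E^s_{r,q}$ for all $r>d$ and all $s,q$, and its solution is not contained in any single space $E^{s_0}_{\infty,\infty}$. Together with Theorem \ref{T1}(ii), this proves the last assertion. $\hfill\Box$

\end{document}
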